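\documentclass[journal,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,mathtools,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\widehat{T}}
\newcommand{\bmp}{\bm{p}}
\newcommand{\bpk}{\bm{p}^{(k)}}
\newcommand{\pstar}{\bm{p}^{\star,d}}
\newcommand{\dt}{\,\mathrm{d}t}

\begin{document}

\title{Random Access Expectation of Fully Symmetric Codes: A Short Proof Through Order Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hofmeister, Bitar, and Yaakobi reduced the asymptotic random access problem for binary fully symmetric codes under peeling to the minimization of an explicit integral. Their proof rests on the Darling--Norris limit theorem for random hypergraphs. A short proof that needs no such input is given here. The time at which a requested symbol is decoded is represented exactly, for every number of information symbols, as a maximum of weighted order statistics. The converse then follows from Jensen's inequality, and achievability from the law of large numbers. As a by-product, the converse and the resulting lower bound of $\pi/4$ are shown to hold at every finite length and without a bound on the column weights. The same argument covers requests for several symbols.
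\end{abstract}

\section{Introduction} \label{sec:intro}

A DNA storage system keeps its strands in an unordered pool, and a sequencer returns random samples from that pool. A user who wants one item therefore pays for many reads of other items. Bar-Lev et al.~\cite{cover} asked how far a linear code can reduce this cost. In their model, $k$ information symbols are encoded and the coded symbols are sampled uniformly with replacement. The \emph{random access expectation} is the expected number of samples needed for the worst requested symbol, divided by $k$. It equals $1$ without coding.

Formulas, bounds, and constructions for this quantity appear in~\cite{combinatorial,first,wang,cao}. In particular, Boruchovsky et al.~\cite{first} reached $\pi^2/12\approx0.8225$ for large $k$ over large fields. Hofmeister, Bitar, and Yaakobi~\cite{hby} then observed that sampling from a binary \emph{fully symmetric} code amounts to running an LT encoder~\cite{luby}. Their main theorem~\cite[Theorem~2]{hby} concerns the integral
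\begin{align*}
  f(\bmp)=\int_0^1\frac{-\log(1-t)}{p'(t)}\dt,
\end{align*}
where $p(t)$ is the generating function of the column weights. Under a positivity and a monotonicity condition on the minimizer, the minimum of $f$ is the best asymptotic random access expectation under peeling for a given maximum weight, and no other limiting distribution attains it. This leads to a lower bound of $\pi/4\approx0.7854$ and, numerically, to an achievable value of about $0.7869$.

The proof in~\cite{hby} starts from the theorem of Darling and Norris~\cite{dn}, which is obtained from fluid limits of Markov jump processes and was brought to LT codes in~\cite{ms,sanghavi}. That theorem has a non-degeneracy hypothesis. To meet it, the argument in~\cite{hby} bounds the number of exceptional times by Rolle's theorem and, for the converse, perturbs the degree distribution. The limiting decoding curve is then inverted and integrated. More recently, Bar-Lev, Elishco, and Gabrys~\cite{beg} proved the asymptotic $\pi/4$ bound for optimal decoders and bounded weights, and found the exact limit for weights at most two. Their proof uses a rank formula for sparse random matrices.

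We prove the theorem of~\cite{hby} without these tools. For every $k$, the decoding time of a symbol is distributed as a maximum of explicitly weighted exponential order statistics (Lemma~\ref{lem:rep}). Keeping only the last term of the maximum gives the converse. Under the monotonicity condition, the maximum and its last term have the same limit, which gives achievability. Nothing beyond textbook probability is used, and neither exceptional times nor perturbations arise. The converse also comes out stronger: $f(\bmp)$ is a lower bound for \emph{every} $k$ and every degree distribution.

The proof of Lemma~\ref{lem:rep} combines two known ideas. Maneva and Shokrollahi~\cite[Section~4.1]{ms} described the number of decodable symbols as a Markov chain with binomial steps, which they used to compute failure probabilities. Realizing such a chain by independent thresholds is a device from epidemic theory due to Sellke~\cite{sellke} and Scalia-Tomba~\cite{scalia}; see~\cite[Section~2]{jltv} for its use in bootstrap percolation. What we add is the resulting formula for the decoding time and the derivation of both bounds from it.

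\emph{Organization:} Section~\ref{sec:prelim} fixes the model. The representation is proved in Section~\ref{sec:rep} and the theorem in Section~\ref{sec:main}. The remaining sections contain consequences: the two constants in Section~\ref{sec:values}, requests for several symbols in Section~\ref{sec:sets}, and open questions in Section~\ref{sec:conclusion}.

\section{Preliminaries} \label{sec:prelim}

We recall the model, mostly in the notation of~\cite{hby}. Logarithms are natural and $[k]\defeq\{1,\dots,k\}$.

\subsection{Fully Symmetric Codes and Peeling}

A binary generator matrix with $k$ rows and no zero column is \emph{fully symmetric} if the number of times a vector occurs as a column depends only on its weight. Let $p_w$ be the fraction of columns of weight $w$. We identify a sampled column with its support and call it a \emph{read}. The reads are independent, and each equals a given nonempty $A\subseteq[k]$ with probability $p_{|A|}/\binom{k}{|A|}$. This is the LT encoder with \emph{degree distribution} $\bmp=(p_1,p_2,\dots)$. As in~\cite{hby}, we allow any distribution $\bmp$ on $[k]$.

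As long as some read contains exactly one undecoded symbol, the \emph{peeling decoder} decodes that symbol. The outcome does not depend on the order of the steps. Indeed, call $D\subseteq[k]$ closed if no read has exactly one element outside $D$. Every run stays inside each closed set and ends in a closed set, so it ends in the smallest one.

\subsection{Expected Decoding Time}

Let $\T_k(\bmp)$ be the expected number of reads until peeling decodes symbol $1$, divided by $k$. By symmetry, every symbol gives the same value. If $p_1=0$, then peeling never starts and $\T_k(\bmp)=\infty$.

Let the reads arrive at the points of an independent Poisson process of rate $k$, and let $\tau$ be the time at which symbol $1$ becomes decodable. The gaps between arrivals have mean $1/k$, so $\T_k(\bmp)=\E[\tau]$. The copies of a set $A$ arrive as a Poisson process of rate $kp_{|A|}/\binom{k}{|A|}$, and these processes are independent for different sets.

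\subsection{The Objective Function}

For a distribution $\bmp$ on the positive integers and $0<t<1$, put $p(t)\defeq\sum_w p_wt^w$, $\ell(t)\defeq-\log(1-t)$, and
\begin{align*}
  g(t,\bmp)\defeq\frac{\ell(t)}{p'(t)},\qquad f(\bmp)\defeq\int_0^1 g(t,\bmp)\dt.
\end{align*}
We write $\bpk\to\bmp$ if $\bpk$ is a distribution on $[k]$ and $p^{(k)}_w\to p_w$ for each $w$. No common bound on the degrees is assumed. Since $\sum_w wt^{w-1}<\infty$, we then have $g(t,\bpk)\to g(t,\bmp)$ for each $t$, and Fatou's lemma gives
\begin{align}
  \liminf_{k\to\infty}f(\bpk)\geq f(\bmp). \label{eq:lsc}
\end{align}

\section{Equivalence to Order Statistics} \label{sec:rep}

In this section $k$ and $\bmp$ are fixed, and we determine the distribution of $\tau$.

If $D$ is a set of $j-1$ symbols and $v\notin D$, then the sets $A$ with $A\setminus D=\{v\}$ have total arrival rate
\begin{align}
  \lambda_j\defeq\sum_{w=1}^k\binom{j-1}{w-1}\frac{kp_w}{\binom kw}
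  =\sum_{w=1}^k wp_w\frac{\binom{j-1}{w-1}}{\binom{k-1}{w-1}}. \label{eq:lambda}
\end{align}
Thus $p_1=\lambda_1\leq\dots\leq\lambda_k$. We set $\lambda_0\defeq0$.

Let $U_1,\dots,U_k$ be independent and uniform on $(0,1)$, and let $U_{(1)}<\dots<U_{(k)}$ be the same numbers in increasing order. Let $J$ be the rank of $U_1$, so that $U_{(J)}=U_1$. By exchangeability, $J$ is uniform on $[k]$ and independent of $(U_{(1)},\dots,U_{(k)})$.

\begin{lemma} \label{lem:rep}
If $p_1>0$, then $\tau$ has the same distribution as
\begin{align*}
  X_k\defeq\max_{1\leq j\leq J}\frac{\ell(U_{(j)})}{\lambda_j}.
\end{align*}
\end{lemma}

\begin{proof}
Fix $r>0$, and let $M$ be the number of symbols that peeling decodes from the reads received by time $r$. Run the decoder on these reads in rounds $j=1,\dots,k$. Round $j$ begins with a set $D_j$ of $j-1$ decoded symbols. We \emph{mark} each unmarked symbol $v$ for which some read $A$ satisfies $A\setminus D_j=\{v\}$. Let $N_j$ count all symbols marked so far, including the decoded ones. If $N_j\geq j$, we decode the smallest marked symbol outside $D_j$. Otherwise the decoder stops. Hence $M\geq m$ if and only if $N_j\geq j$ for $j=1,\dots,m$.

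Suppose that $v$ is unmarked when round $j$ begins. The sets that could mark it now have total rate $\lambda_j$. Those that could have marked it earlier have total rate $\lambda_{j-1}$ and are known to be absent, so we inspect only the others. None of these has been inspected before, for any symbol, because each had at least two undecoded elements in every earlier round. Moreover, different symbols $v$ give disjoint families of sets. Therefore, given the earlier rounds, the unmarked symbols are marked independently, each with probability $1-e^{-r(\lambda_j-\lambda_{j-1})}$.

The variables $\ell(U_v)$ are independent and exponential with mean $1$. By memorylessness, we get the same transition probabilities if we instead mark $v$ in the first round $j$ with $\ell(U_v)\leq r\lambda_j$. Under this rule, $N_j\geq j$ says that $\ell(U_{(j)})\leq r\lambda_j$. Consequently,
\begin{align}
  \Pr[M\geq m]=\Pr\biggl[\max_{1\leq j\leq m}\frac{\ell(U_{(j)})}{\lambda_j}\leq r\biggr]. \label{eq:M}
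\end{align}
Average over $m\in[k]$. The left side becomes $\E[M]/k$, which is $\Pr[\tau\leq r]$ by symmetry. The right side becomes $\Pr[X_k\leq r]$.
\end{proof}

\section{Determining the Optimal Random Access Expectation} \label{sec:main}

We read off a lower bound and a limit from Lemma~\ref{lem:rep}, and then combine them into the theorem.

\subsection{Converse at Every Length}

\begin{lemma} \label{lem:converse}
For every $k$ and every distribution $\bmp$ on $[k]$,
\begin{align*}
  \T_k(\bmp)\geq f(\bmp).
\end{align*}
\end{lemma}

\begin{proof}
We may assume $p_1>0$. Given $U_1=t$, the number $\binom{J-1}{w-1}$ counts the $(w-1)$-subsets of $\{U_2,\dots,U_k\}$ that lie below $t$, so its mean is $\binom{k-1}{w-1}t^{w-1}$. By~\eqref{eq:lambda}, $\E[\lambda_J\mid U_1]=p'(U_1)$. Keeping the term $j=J$ of $X_k$ and applying Jensen's inequality conditionally on $U_1$, we obtain
\begin{equation*}
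  \T_k(\bmp)\geq\E\biggl[\frac{\ell(U_1)}{\lambda_J}\biggr]\geq\E\biggl[\frac{\ell(U_1)}{p'(U_1)}\biggr]=f(\bmp). \qedhere
\end{equation*}
\end{proof}

\subsection{Achievability in the Limit}

Let $\bar g(t,\bmp)\defeq\sup_{0<u\leq t}g(u,\bmp)$.

\begin{lemma} \label{lem:limit}
If $\bpk\to\bmp$ and $p_1>0$, then
\begin{align*}
  \lim_{k\to\infty}\T_k(\bpk)=\int_0^1\bar g(t,\bmp)\dt.
\end{align*}
In particular, the limit is $f(\bmp)$ if $g(\cdot,\bmp)$ is non-decreasing.
\end{lemma}

\begin{proof}
Build all $X_k$ from one sequence $U_1,U_2,\dots$, with the $\lambda_j$ computed from $\bpk$. By the Glivenko--Cantelli theorem, almost surely $\max_j|U_{(j)}-j/k|\to0$. Fix such an outcome. For each fixed $w$, uniformly in $j$,
\begin{align*}
  \frac{\binom{j-1}{w-1}}{\binom{k-1}{w-1}}=\prod_{i=1}^{w-1}\frac{j-i}{k-i}=U_{(j)}^{w-1}+o(1).
\end{align*}
Substituting into~\eqref{eq:lambda} gives
\begin{align}
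  \max_{1\leq j\leq J}\bigl|\lambda_j-p'(U_{(j)})\bigr|\to0. \label{eq:uniform}
\end{align}
(This holds for unbounded degrees too. The ratio above is at most $(j/k)^{w-1}$, and $J/k\to U_1$. So for $U_1<c<1$ and large $k$, both series in~\eqref{eq:uniform} are dominated termwise by $\sum_w wc^{w-1}$.)

Since $p'\geq p_1>0$ and $\ell(U_{(j)})\leq\ell(U_1)$ for $j\leq J$, we get
\begin{align*}
  X_k=\max_{1\leq j\leq J}g(U_{(j)},\bmp)+o(1)\to\bar g(U_1,\bmp),
\end{align*}
because $g(\cdot,\bmp)$ is continuous and $U_{(1)},\dots,U_{(J)}$ become dense in $(0,U_1]$. For large $k$ we have $p^{(k)}_1\geq p_1/2$, and so $X_k\leq2\ell(U_1)/p_1$. Dominated convergence completes the proof.
\end{proof}

\subsection{The Optimal Degree Distribution}

Let $\Delta^d$ be the set of distributions on $[d]$. Let $\T^\star_d$ be the infimum of $\liminf_{k\to\infty}\T_k(\bpk)$ over all sequences $(\bpk)_{k\geq d}$ in $\Delta^d$. The following is the theorem of~\cite{hby}, with strict monotonicity relaxed to monotonicity.

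\begin{theorem}[{cf.~\cite[Theorem~2]{hby}}] \label{thm:main}
For every $d$, the function $f$ has a unique minimizer $\pstar$ on $\Delta^d$. If $p^{\star,d}_1>0$ and $g(\cdot,\pstar)$ is non-decreasing on $(0,1)$, then
\begin{align*}
  \T^\star_d=f(\pstar).
\end{align*}
Whether or not these conditions hold, every sequence $\bpk\to\bmp\in\Delta^d\setminus\{\pstar\}$ satisfies
\begin{align*}
  \liminf_{k\to\infty}\T_k(\bpk)\geq f(\bmp)>f(\pstar).
\end{align*}
\end{theorem}

\begin{proof}
By~\eqref{eq:lsc}, $f$ attains its minimum on the compact set $\Delta^d$, and the minimum is at most $f(1,0,\dots,0)=1$. For two distinct minimizers, the polynomials $p'$ would agree at only finitely many points. As $x\mapsto1/x$ is strictly convex, $f$ would be smaller at their midpoint. So the minimizer is unique.

Lemma~\ref{lem:converse} gives $\T^\star_d\geq f(\pstar)$. Under the two conditions, the constant sequence $\pstar$ attains this value by Lemma~\ref{lem:limit}. The last claim follows from Lemma~\ref{lem:converse}, \eqref{eq:lsc}, and uniqueness.
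\end{proof}

\section{Evaluation of the Objective Function} \label{sec:values}

We now recover the two constants quoted in the introduction.

\subsection{The Bound $\pi/4$}

\begin{corollary} \label{cor:pi}
For every $k$ and every distribution $\bmp$ on $[k]$, we have $\T_k(\bmp)\geq\pi/4$.
\end{corollary}

\begin{proof}
We combine Lemma~\ref{lem:converse} with the Cauchy--Schwarz step of~\cite[Lemma~5]{hby}. Since $\int_0^1p'(t)\dt=1$,
\begin{equation*}
  f(\bmp)\geq\biggl(\int_0^1\sqrt{\ell(t)}\dt\biggr)^2=\Gamma(3/2)^2=\frac\pi4. \qedhere
\end{equation*}
\end{proof}

\subsection{Worked Example for $d=100$}

Lemma~\ref{lem:limit} does not require an exact minimizer. Rounding the numerical minimizer for $d=100$ reported in~\cite{hby} gives
\begin{align*}
  p(t)=0.194\,t+0.758\,t^2+0.042\,t^{15}+0.006\,t^{100},
\end{align*}
for which monotonicity can be checked by hand. With $\phi\defeq(1-t)\ell(t)$, the condition $g'>0$ reads $\phi p''<p'$, that is,
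\begin{multline}
  \phi\cdot(8.82\,t^{13}+59.4\,t^{98})\\
  <0.194+1.516\,(t-\phi)+0.63\,t^{14}+0.6\,t^{99}. \label{eq:example}
\end{multline}
Put $u=1-t$. For $b,n>0$, the inequalities $-u\log u\leq bu+e^{-b-1}$, $t^n\leq e^{-nu}$, and $ye^{-y}\leq1/e$ yield
\begin{align*}
  \phi\,t^n\leq\frac bn\exp\Bigl(\frac nb e^{-b-1}-1\Bigr).
\end{align*}
Taking $(n,b)=(11,2)$ and $(84,4)$ gives $\phi t^{11}<0.09$ and $\phi t^{84}<0.021$. So the left side of~\eqref{eq:example} is below $0.8\,t^2+1.25\,t^{14}$. On the other hand,
\begin{align*}
  t-\phi=\sum_{i\geq2}\frac{t^i}{i(i-1)}\geq\frac12t^2+\frac37t^{14},
\end{align*}
so the right side exceeds $0.95\,t^2+1.27\,t^{14}$. This proves~\eqref{eq:example}, and hence $\T_k(\bmp)\to f(\bmp)$.

The trapezoidal rule in the variable $\log\ell(t)$ gives $f(\bmp)\approx0.7869$. As in~\cite{hby}, this decimal is a numerical evaluation of the integral. None of our proofs depends on it.

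\section{Requests for Several Information Symbols} \label{sec:sets}

The limit behind~\cite[Section~VI]{hby} follows by changing only the index $J$. Fix $s\geq1$, and define $\T^{(s)}_k$ like $\T_k$, except that all of the symbols $1,\dots,s$ must be decoded.

\begin{corollary} \label{cor:sets}
If $\bpk\to\bmp$, then
\begin{align*}
  \liminf_{k\to\infty}\T^{(s)}_k(\bpk)\geq\int_0^1st^{s-1}g(t,\bmp)\dt.
\end{align*}
If also $p_1>0$, then $\T^{(s)}_k(\bpk)\to\int_0^1st^{s-1}\bar g(t,\bmp)\dt$.
\end{corollary}

\begin{proof}
Indices $k$ with $p^{(k)}_1=0$ have infinite expectation and can be ignored. Let $J$ now be the rank of $V\defeq\max(U_1,\dots,U_s)$, whose density is $st^{s-1}$. Then $J$ is still independent of the order statistics, and $\Pr[J\leq m]=\binom ms/\binom ks$. By symmetry, all $s$ symbols are decoded by time $r$ with probability
\begin{align*}
  \E\biggl[\binom Ms\Big/\binom ks\biggr]=\sum_{m=1}^k\Pr[J=m]\Pr[M\geq m].
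\end{align*}
By~\eqref{eq:M}, their decoding time is distributed as $X_k$ with the new $J$. The proof of Lemma~\ref{lem:limit}, with $V$ in place of $U_1$, gives the second claim. The derivation of~\eqref{eq:uniform} did not use $p_1>0$, so in all cases $X_k\geq\ell(V)/\lambda_J\to g(V,\bmp)$ almost surely. Fatou's lemma gives the first claim.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

We have derived both halves of the theorem of Hofmeister, Bitar, and Yaakobi from one exact formula for the peeling time. The formula also explains the integrand of $f$: the numerator is the exponential threshold of the requested symbol, and the denominator is the mean arrival rate of reads that release it once the symbols with smaller thresholds are known.

Two questions are not settled by this argument. The conditions in Theorem~\ref{thm:main} were checked numerically in~\cite{hby} for $d\leq10^5$, and we have not proved them for all $d$. In addition, Lemma~\ref{lem:rep} is specific to peeling. It would be interesting to know whether the bound of~\cite{beg} for optimal decoders also holds at every length and for unbounded weights.

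\end{document}
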